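\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\S{\mathbb{S}}
\def\ep{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Free boundary minimal annuli outside the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal surfaces, free boundary, Enneper end, helicoid, capillary surfaces}

\begin{document}

\begin{abstract}
We show that the exterior of the unit ball of $\R^3$ contains complete free boundary minimal annuli with embedded boundary, finite total curvature and an Enneper end of zero flux. This answers a question of Yeon. The end can have any order $k\geq 2$, and the boundary then has exactly $2k$ inflection points. For the classical Enneper end, no other number of inflection points is possible. We also obtain properly embedded exterior free boundary minimal annuli that are not rotational. Both constructions extend to every contact angle.
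\end{abstract}

\maketitle

\section{Introduction}

Free boundary minimal surfaces of low topology in the unit ball $\B^3\subset\R^3$ are very rigid. Nitsche \cite{Nit} showed that the disks are flat, and the embedded annuli are now known to be critical catenoids; see Parise and Zhu \cite{PZ}. Non-rotational immersed annuli do exist \cite{FHM}, but Souam \cite{So} proved that an annulus whose boundary curves are embedded is itself embedded. So, inside the ball, embeddedness of the boundary forces an annulus to be rotational.

This paper concerns the other side of the sphere $\S^2=\partial\B^3$. An \emph{exterior annulus} is a complete minimal immersion of $\S^1\times[0,\infty)$ that sends the boundary into $\S^2$ and the interior into the complement of the closed ball. It is \emph{capillary} if its unit normal makes a constant angle $\vartheta\in(0,\pi)$ with the normal of $\S^2$ along the boundary, and \emph{free boundary} if $\vartheta=\pi/2$. Its \emph{flux} is the integral of the unit conormal along the boundary. The obvious examples are pieces of planes and catenoids. Mazet and Mendes \cite{MM} characterized them as the only exterior free boundary minimal surfaces with one regular end, that is, one end of planar or catenoidal type.

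The next simplest ends are those of Enneper's surface and its higher order versions. An end of finite total curvature is an \emph{Enneper end of order $k\geq2$} if, after a rotation, the Gauss map has a pole of order $k-1$ at the puncture and the height differential has a pole of order $k+1$. The classical case is $k=2$. Yeon \cite[Theorem 1.2]{Y} ruled out exterior free boundary annuli with an Enneper end of zero flux when the boundary is embedded and weakly convex in $\S^2$. He expected examples with embedded boundary to appear once convexity is dropped, and left their existence as an open problem. Our main result solves it.

\begin{theorem}\label{main}
For every $k\geq 2$ there is a one-parameter family of pairwise non-congruent, properly immersed, exterior free boundary annuli such that:
\begin{enumerate}
\item They have finite total curvature, an Enneper end of order $k$, and zero flux.
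\item Their boundary is an embedded real analytic curve of $\S^2$ with exactly $2k$ inflection points.
\item Each of them is asymptotic to an Enneper surface of order $k$ centered at the origin: the difference of their conformal parametrizations tends to zero at infinity.
\end{enumerate}
\end{theorem}

Here an inflection point is a zero of the geodesic curvature in $\S^2$. The proof also shows that the obstruction in \cite{Y} depends on the vanishing of the flux, and it works for all contact angles.

\begin{corollary}\label{cor}
Let $k\geq 2$. There are exterior free boundary annuli with an Enneper end of order $k$, non-zero flux, and embedded strictly convex boundary. For each $\vartheta\in(0,\pi)$ there are exterior capillary annuli with contact angle $\vartheta$, an Enneper end of order $k$, zero flux, and embedded boundary.
\end{corollary}

Enneper ends have self-intersections, so one might still hope that embedded exterior annuli are rotational, as happens inside the ball. This is false, and the hypothesis on the end in \cite{MM} cannot be replaced by embeddedness and annular topology.

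\begin{theorem}\label{th:emb}
For each $\vartheta\in(0,\pi)$ there is a one-parameter family of pairwise non-congruent, properly embedded, non-rotational exterior capillary annuli with contact angle $\vartheta$. They have infinite total curvature.
\end{theorem}

Our last result says that, for $k=2$, the shape of the boundary in Theorem \ref{main} is forced.

\begin{theorem}\label{th:infl}
Let $\Sigma$ be an exterior free boundary annulus with finite total curvature, an Enneper end of order $k$, zero flux and embedded boundary. Then $\partial\Sigma$ has at least $4$ and at most $2k$ inflection points. If $k=2$, it has exactly four, and $\Sigma$ has no interior umbilics.
\end{theorem}

The examples come from placing a very small ball at the center of an Enneper surface, or on the axis of a helicoid. At the scale of the ball the surface is almost a plane. We correct its Weierstrass data by functions that are holomorphic at infinity, so that the contact angle becomes constant and the type of the end is preserved. The period closes automatically.

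The paper is organized as follows. Section \ref{sec:prelim} turns the capillary condition into two equations on the unit circle, and Section \ref{sec:solve} solves them near the plane. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:enn}, Theorem \ref{th:emb} in Section \ref{sec:hel}, and Theorem \ref{th:infl} in Section \ref{sec:infl}.

\section{Minimal annuli with a spherical boundary curve}\label{sec:prelim}

\subsection{Weierstrass representation}
Let $E=\{z\in\C:|z|\geq1\}$ and write $z=re^{i\theta}$. We use the spinor form of the Weierstrass representation; see \cite{KS}. Let $a,b$ be holomorphic functions without common zeros on a neighborhood of $E$, and put
\begin{equation}\label{wei}
\Phi=\big(a^2-b^2,\,-i(a^2+b^2),\,2ab\big),\qquad X=\re\int\Phi\,dz .
\end{equation}
Then $X$ is a conformal minimal immersion of the universal cover of $E$. Set
\[
\rho=|a|^2+|b|^2,\qquad q=z^2(ab'-a'b).
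\]
The metric, unit normal and second fundamental form of $X$ are
\begin{equation}\label{forms}
\rho^2|dz|^2,\qquad N=\frac{\big(-2\re(\bar ab),\,2\im(\bar ab),\,|a|^2-|b|^2\big)}{\rho},\qquad II=2\re\Big(q\,\frac{dz^2}{z^2}\Big).
\end{equation}
The meromorphic Gauss map is $b/a$ and the height differential is $2ab\,dz$. Along $|z|=1$ we have the unit conormal $\eta=X_r/\rho$ and the unit tangent $T=X_\theta/\rho$. The flux is
\begin{equation}\label{flux}
\int_{|z|=1}\eta\,ds=\im\oint_{|z|=1}\Phi\,dz .
\end{equation}

\subsection{The capillary condition}
Fix $\vartheta\in(0,\pi)$, and let $\sigma=\cot\vartheta$ and $R=\sqrt{1+\sigma^2}$. It is convenient to work with the sphere of radius $R$, and to divide by $R$ at the end. The free boundary case is $\sigma=0$, $R=1$.

The first equation in the next lemma is the classical condition for a curvature line to be spherical, in the form used by Wente \cite{W} and in \cite{FHM}. We impose it on a single curve, and $q$ need not be constant.

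\begin{lemma}\label{lem:bdry}
Assume that
\begin{equation}\label{system}
\rho_r+\rho-\rho^2+2\sigma\re q=0,\qquad \im q=0\qquad\text{on } |z|=1.
\end{equation}
Then $X$ is single valued on $E$, and after a translation
\begin{equation}\label{norm}
X=\eta+\sigma N\qquad\text{on }|z|=1.
\end{equation}
In particular, the boundary lies on the sphere $|x|=R$, and the contact angle is $\vartheta$. If $\sigma=0$, the geodesic curvature of the boundary in $\S^2$ is $\pm2q/\rho^2$.
\end{lemma}

\begin{proof}
On $|z|=1$ we have $\langle\eta_\theta,T\rangle=\partial_r(r^2\rho^2)/(2\rho^2)=1+\rho_r/\rho$. By \eqref{forms}, $II(\partial_\theta,\partial_\theta)=-2\re q$ and $II(\partial_r,\partial_\theta)=-2\im q$. Hence
\[
\eta_\theta=\Big(1+\frac{\rho_r}{\rho}\Big)T-\frac{2\im q}{\rho}N,\qquad
N_\theta=\frac{2\re q}{\rho}T+\frac{2\im q}{\rho}\eta .
\]
As $X_\theta=\rho T$, equations \eqref{system} say that $X-\eta-\sigma N$ is constant along the lifted boundary. Since $\eta$ and $N$ are $2\pi$-periodic, the period of $X$ vanishes. A translation gives \eqref{norm}, and then $|X|=R$ and $\langle X/R,N\rangle=\sigma/R=\cos\vartheta$.

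If $\sigma=0$, then $N$ is tangent to $\S^2$ along the boundary. So the geodesic curvature in $\S^2$ is, up to sign, $II(T,T)=-2q/\rho^2$.
\end{proof}

\section{Solution of the boundary system}\label{sec:solve}

Let $M(\ep,z)$ be a $2\times2$ matrix of entire functions on $\C^2$ such that $\det M=1$ and $M(0,z)$ is the identity. This matrix will determine the end of the annulus. For real $\ep$, we look for solutions of \eqref{system} of the form
\begin{equation}\label{ansatz}
\begin{pmatrix}a\\ b\end{pmatrix}=M(\ep,z)\begin{pmatrix}1+\alpha\\ \beta\end{pmatrix}.
\end{equation}
The unknowns $\alpha,\beta$ belong to the Banach space
\[
\mathcal A=\Big\{f=\sum_{n\geq0}f_nz^{-n}\ :\ \|f\|=\sum_{n\geq 0}(n+1)2^n|f_n|<\infty\Big\}.
\]
Its elements are holomorphic on $\{|z|>1/2\}\cup\{\infty\}$ and bounded there by their norm. If $f_0=\dots=f_{m-1}=0$, then $|f|\leq\|f\|\,r^{-m}$ on $E$. Let $\mathcal X$ be the real Banach space of pairs $(\alpha,\beta)\in\mathcal A\times\mathcal A$ with $\alpha_0\in\R$ and $\beta_0=0$.

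Throughout the paper, $C$ and the constants implicit in $O(\cdot)$ depend only on $\sigma$ and $M$.

\begin{proposition}\label{pro:ift}
There is $\delta_0\in(0,1/2)$ with the following property. For every $(\ep,t)\in\R^2$ close enough to the origin, there is a unique $(\alpha,\beta)\in\mathcal X$ with $\|\alpha\|+\|\beta\|<\delta_0$ such that \eqref{ansatz} satisfies \eqref{system} and
\begin{equation}\label{tflux}
\re\Big(\frac1{2\pi i}\oint_{|z|=1}ab\,dz\Big)=t.
\end{equation}
This solution is real analytic in $(\ep,t)$, and $\|\alpha\|+\|\beta\|\leq C(|\ep|+|t|)$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the Banach algebra of Fourier series $\sum c_ne^{in\theta}$ with norm $\sum2^{|n|}|c_n|<\infty$. Complex conjugation is an isometry of $\mathcal B$. Let $\mathcal B_\R$ be the subspace of real functions.

The restrictions of $a,b,za',zb'$ to the unit circle are real analytic $\mathcal B$-valued functions of $(\ep,\alpha,\beta)\in\R\times\mathcal X$. On that circle,
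\[
\rho_r=2\re(\bar a\,za'+\bar b\,zb'),\qquad q=z(a\,zb'-b\,za').
\]
So the left-hand sides of \eqref{system} and \eqref{tflux} define a real analytic map
\[
\mathcal F:\R\times\mathcal X\longrightarrow\mathcal B_\R\times\mathcal B_\R\times\R .
\]
At the origin we have $(a,b)=(1,0)$, and so $\mathcal F=0$. The differential of $\mathcal F$ with respect to $(\alpha,\beta)$ at that point is
\begin{equation}\label{lin}
(\alpha,\beta)\longmapsto\Big(2\re(z\alpha'-\alpha)+2\sigma\re(z^2\beta'),\ \im(z^2\beta'),\ \re\beta_1\Big),
\end{equation}
where
\[
z\alpha'-\alpha=-\sum_{n\geq0}(n+1)\alpha_nz^{-n},\qquad z^2\beta'=-\sum_{n\geq0}(n+1)\beta_{n+1}z^{-n}.
\]

Each $f=\sum c_ne^{in\theta}\in\mathcal B_\R$ is the real part of exactly one series in non-positive powers of $z$ with real constant term, namely $c_0+2\sum_{n\geq1}c_{-n}z^{-n}$. Multiplying by $i$ gives the corresponding statement for imaginary parts. It follows that $\beta\mapsto(\im(z^2\beta'),\re\beta_1)$ is an isomorphism from $\{\beta\in\mathcal A:\beta_0=0\}$ onto $\mathcal B_\R\times\R$. Likewise, $\alpha\mapsto 2\re(z\alpha'-\alpha)$ is an isomorphism from $\{\alpha\in\mathcal A:\alpha_0\in\R\}$ onto $\mathcal B_\R$. The map \eqref{lin} is triangular with these diagonal blocks, so it is an isomorphism. The analytic implicit function theorem, applied to $\mathcal F=(0,0,t)$, gives the result.
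\end{proof}

Since $|\alpha|<1/2$ and $M$ is invertible, the functions $a,b$ given by Proposition \ref{pro:ift} have no common zeros in $|z|>1/2$. By Lemma \ref{lem:bdry} they define a minimal immersion $X:E\to\R^3$, real analytic up to the boundary. We always normalize it by \eqref{norm}, and we identify $\R^3$ with $\C\times\R$.

\begin{lemma}\label{lem:near}
As $(\ep,t)\to0$, $X$ converges to $z\mapsto(z,\sigma)$ in $C^1$ on compact subsets of $E$. Consequently, given $r_0>1$, for all small $(\ep,t)$ the boundary curve is embedded and $|X|>R$ on $\{1<r\leq r_0\}$.
\end{lemma}

\begin{proof}
We have $(a,b)\to(1,0)$ uniformly on compact sets. This gives the convergence of $dX$, and by \eqref{norm} that of the boundary values. A closed curve that is $C^1$-close to a simply traversed circle is embedded. Also, $\partial_r|X|^2\to2r$ uniformly on $\{1\leq r\leq r_0\}$, so $|X|$ increases strictly along rays in this set, starting from the value $R$.
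\end{proof}

The solution inherits the symmetries of $M$.

\begin{lemma}\label{lem:sym}
Let $|\zeta|=1$, $s=\pm1$ and $D={\rm diag}(1,s\zeta)$, and suppose that $M(\ep,z)D=DM(\ep,\zeta z)$. If $s=-1$, suppose also that $\sigma=t=0$. Then
\[
\alpha(\zeta z)=\alpha(z),\qquad s\zeta\,\beta(\zeta z)=\beta(z).
\]
\end{lemma}

\begin{proof}
The pair $(\alpha(\zeta z),s\zeta\beta(\zeta z))$ lies in $\mathcal X$ and has the same norm as $(\alpha,\beta)$. Through \eqref{ansatz} it produces the functions $a(\zeta z)$ and $s\zeta\,b(\zeta z)$. Thus $\rho$ is replaced by $\rho(\zeta z)$, $q$ is replaced by $s\,q(\zeta z)$, and the integral in \eqref{tflux} is multiplied by $s$. The new pair therefore solves \eqref{system} and \eqref{tflux}, and we conclude by uniqueness.
\end{proof}

\section{Annuli with an Enneper end: proof of Theorem \ref{main}}\label{sec:enn}

Fix $k\geq2$ and choose
\[
M(\ep,z)=\begin{pmatrix}1&0\\ \ep z^{k-1}&1\end{pmatrix},\qquad\text{so that}\qquad a=1+\alpha,\quad b=\ep z^{k-1}a+\beta .
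\]
In this section $\ep>0$, and $\delta=\ep+|t|$ is small. We write $a_\infty=1+\alpha_0=1+O(\delta)$, a real number.

\subsection{The end and the flux}
Since $\rho\geq|a|^2\geq1/4$, the immersion $X$ is complete. At infinity, $b/a=\ep z^{k-1}+\beta/a$ has a pole of order $k-1$, and $2ab\,dz$ has a pole of order $k+1$. So $X$ has finite total curvature and an Enneper end of order $k$.

The hypothesis on $M$ in Lemma \ref{lem:sym} holds whenever $\zeta^k=s$. Taking $\zeta=e^{2\pi i/k}$ and $s=1$, we see that $a$ and $zb$ are Laurent series in $z^k$. As $k\geq2$, neither $a^2$ nor $b^2$ has a term in $z^{-1}$. By \eqref{flux} and \eqref{tflux},
\begin{equation}\label{flux2}
\text{the flux of $X$ is }(0,0,4\pi t).
\end{equation}

\begin{lemma}\label{lem:out}
If $\delta$ is small, then $X$ is proper and $|X|>R$ on $\{r>1\}$.
\end{lemma}

\begin{proof}
By \eqref{wei},
\begin{equation}\label{dX}
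d(X_1+iX_2)=a^2dz-\overline{b^2dz},\qquad dX_3=2\re(ab\,dz).
\end{equation}
The data $(1,\ep z^{k-1})$ thus give the Enneper surface of order $k$
\[
\mathcal E_\ep(z)=\Big(z-\frac{\ep^2\bar z^{\,2k-1}}{2k-1},\ \frac{2\ep}{k}\re z^k\Big).
\]
Put $\lambda=\ep r^{k-1}$. Then
\[
\frac{|\mathcal E_\ep|^2}{r^2}=\Big|1-\frac{\lambda^2e^{-2ik\theta}}{2k-1}\Big|^2+\frac{4\lambda^2}{k^2}\cos^2k\theta .
\]
The first term vanishes only when $\lambda^2=2k-1$ and $\cos^2k\theta=1$, and in that case the second is positive. For large $\lambda$ the first term is comparable to $\lambda^4$. So there is $c_k>0$, depending only on $k$, such that $|\mathcal E_\ep|\geq c_k\,r(1+\lambda^2)$.

On the other hand, $|(a,b)-(1,\ep z^{k-1})|\leq C\delta(1+\lambda)$ on $E$, and hence $|dX-d\mathcal E_\ep|\leq C\delta(1+\lambda^2)$. On the unit circle, \eqref{norm} gives $X-\mathcal E_\ep=(0,0,\sigma)+O(\delta)$. Integrating along rays,
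\[
|X-\mathcal E_\ep-(0,0,\sigma)|\leq C\delta\,r(1+\lambda^2).
\]
For small $\delta$ we obtain $|X|\geq c_kr/2-|\sigma|$. Thus $X$ is proper, and $|X|>R$ for $r\geq r_0$, where $r_0$ does not depend on $(\ep,t)$. Lemma \ref{lem:near} covers the region $1<r\leq r_0$.
\end{proof}

By Lemmas \ref{lem:bdry}, \ref{lem:near} and \ref{lem:out}, $X/R$ is a properly immersed exterior capillary annulus with contact angle $\vartheta$ and embedded boundary.

\subsection{The Hopf differential}
Although $\alpha$ and $\beta$ are not explicit, the form of $q$ is.

\begin{lemma}\label{lem:hopf}
There is a real constant $q_0=-t+O(\ep\delta)$ such that
\begin{equation}\label{hopf}
q=(k-1)\ep a_\infty^2\,(z^k+z^{-k})+q_0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $q=(k-1)\ep z^ka^2+z^2(a\beta'-a'\beta)$, with $a=a_\infty+\alpha_kz^{-k}+\cdots$ and $\beta=\beta_1z^{-1}+\cdots$. So $q-(k-1)\ep a_\infty^2(z^k+z^{-k})$ is holomorphic on $E\cup\{\infty\}$. It is real on the unit circle by \eqref{system}, and hence it is a real constant $q_0$. Evaluating at infinity,
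\[
q_0=2(k-1)\ep a_\infty\alpha_k-a_\infty\beta_1 .
\]
Condition \eqref{tflux} reads $t=\re(2\ep a_\infty\alpha_k+a_\infty\beta_1)$. Therefore $q_0+t=2k\ep a_\infty\re\alpha_k=O(\ep\delta)$.
\end{proof}

\subsection{The free boundary case}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\sigma=t=0$ and $\ep>0$ small. We already know that $X$ is a properly immersed exterior free boundary annulus with embedded analytic boundary. Item (1) follows from \eqref{flux2} and the discussion preceding it.

Now Lemma \ref{lem:sym} also applies with $\zeta=e^{i\pi/k}$ and $s=-1$. It gives
\begin{equation}\label{half}
a(\zeta z)=a(z),\qquad \zeta\,b(\zeta z)=-b(z),\qquad q(\zeta z)=-q(z).
\end{equation}
Hence $q_0=0$. By Lemma \ref{lem:bdry} and \eqref{hopf}, the geodesic curvature of the boundary in $\S^2$ is
\[
\pm\frac{4(k-1)\ep a_\infty^2}{\rho^2}\cos k\theta .
\]
This function has exactly $2k$ zeros, which proves item (2).

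The same symmetry gives $a=a_\infty+O(r^{-2k})$ and $\beta=O(r^{-k-1})$. So $b=\ep a_\infty z^{k-1}+O(r^{-k-1})$, and $\Phi$ differs from the corresponding map of $a_\infty^2\mathcal E_\ep$ by $O(r^{-2})$. It follows that
\[
X=a_\infty^2\mathcal E_\ep+v+O(1/r)
\]
for some $v\in\R^3$. Let $S(w,x_3)=(\zeta w,-x_3)$. By \eqref{dX} and \eqref{half}, the maps $X(\zeta z)$ and $SX(z)$ have the same differential. Since $X=X_r/\rho$ on the unit circle, they are equal. We also have $\mathcal E_\ep(\zeta z)=S\mathcal E_\ep(z)$. Thus $Sv=v$, so $v=0$, and item (3) holds.

Finally, the conformal and anticonformal automorphisms of $E$ preserve $r$. So $\lim_{r\to\infty}|q|/r^k=(k-1)\ep a_\infty^2$ is a congruence invariant. It is an analytic function of $\ep$ with derivative $k-1$ at $\ep=0$. Distinct small values of $\ep>0$ therefore give non-congruent annuli.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
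For the first statement take $\sigma=0$ and $t=4k\ep$. The flux is non-zero by \eqref{flux2}. By Lemma \ref{lem:hopf}, on the unit circle
\[
q=\ep\big(2(k-1)\cos k\theta-4k+O(\ep)\big)<0 .
\]
So the boundary is a simple closed curve of $\S^2$ with nowhere vanishing geodesic curvature, that is, a strictly convex curve. For the second statement take $\sigma=\cot\vartheta$ and $t=0$.
\end{proof}

\section{Embedded exterior annuli: proof of Theorem \ref{th:emb}}\label{sec:hel}

\subsection{Construction and embeddedness}
Let $\sigma$ be arbitrary, $t=0$, and $\ep>0$ small. This time we choose
\[
M(\ep,z)=\begin{pmatrix}\cos(\ep z/2)&i\sin(\ep z/2)\\ i\sin(\ep z/2)&\cos(\ep z/2)\end{pmatrix},
\qquad\text{so that}\qquad a\pm b=e^{\pm i\ep z/2}(1+\alpha\pm\beta).
\]
With $\alpha=\beta=0$ these would be the data of a helicoid whose axis is parallel to the $x_1$-axis. We show in four steps that $X/R$ has the properties in Theorem \ref{th:emb}. As is usual for helicoidal ends (compare \cite{HPR}), we study the sections by planes orthogonal to the axis.

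\medskip
\noindent{\bf Step 1:} \emph{The function $X_1$ and its harmonic conjugate are global coordinates on $E$.}

Lemma \ref{lem:sym} applies with $\zeta=-1$ and $s=1$, so $\alpha$ is even and $\beta$ is odd. Hence
\[
\Phi_1=a^2-b^2=(1+\alpha)^2-\beta^2=c+O(\ep r^{-2}),\qquad c=(1+\alpha_0)^2=1+O(\ep).
\]
Thus $\Phi_1$ has a single valued primitive $h=cz+O(\ep/r)$. By \eqref{norm}, $X_1-\re h$ is a constant of size $O(\ep)$.

Two points $z_1,z_2\in E$ can be joined within $E$ by a path of length at most $\frac\pi2|z_1-z_2|$. Since $h'=1+O(\ep)$, for small $\ep$ we get
\begin{equation}\label{bilip}
|h(z_1)-h(z_2)|\geq\tfrac12|z_1-z_2|.
\end{equation}
So $h$ maps $E$ bijectively onto a closed unbounded set $\Omega\subset\C$. The boundary of $\Omega$ is contained in the curve $\Gamma=h(\{r=1\})$, which lies in the disk of radius $2$ about the origin. In particular, $\Omega$ contains the complement of that disk. We use $x+iy=h$ as coordinates.

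\medskip
\noindent{\bf Step 2:} \emph{$X$ is injective.}

Let $G=(a+b)/(a-b)$. Then
\begin{equation}\label{G}
G=e^{i\ep z+f},\qquad f=\log\frac{1+\alpha+\beta}{1+\alpha-\beta}=O(\ep/r).
\end{equation}
The function $\varphi=\ep\re z+\im f$ is an argument of $G$, and $\varphi=\ep x/c+O(\ep)$ uniformly on $E$. Put $Z=X_2-iX_3$. Since $(a+b)^2=Gh'$ and $(a-b)^2=h'/G$, formula \eqref{wei} gives
\[
dZ=-\frac i2\Big(G\,dh-\overline{G^{-1}dh}\Big),\qquad\text{and so}\qquad \frac{\partial Z}{\partial y}=e^{i\varphi}\,\frac{|G|+|G|^{-1}}2 .
\]
Fix $x\in\R$, and consider the function $\ell=\re(e^{-i\ep x/c}Z)$. We claim that, for small $\ep$ independent of $x$,
\begin{equation}\label{mono}
\ell(x,y_2)-\ell(x,y_1)\geq\tfrac12(y_2-y_1)
\end{equation}
whenever $(x,y_1),(x,y_2)\in\Omega$ and $y_1\leq y_2$.

If the segment between the two points is contained in $\Omega$, then \eqref{mono} holds because $\partial\ell/\partial y\geq\cos(\varphi-\ep x/c)\geq1/2$ along it.

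Suppose next that both points lie on $\Gamma$, and let $z_1,z_2$ be their preimages. Then $|x|\leq2$. On the unit circle $G=1+O(\ep)$, so $d\ell=dy+O(\ep)|dz|$ there. We integrate over the shorter arc from $z_1$ to $z_2$. By \eqref{bilip} its length is at most $\pi(y_2-y_1)$, and \eqref{mono} follows.

In the remaining case the segment meets $\Gamma$. We cut it at its first and last points on $\Gamma$. The two outer pieces lie in $\Omega$, so \eqref{mono} is the sum of three inequalities already proved.

Now $X_1$ determines $x$, and by \eqref{mono} the values of $x$ and $Z$ determine $y$. Hence $X$ is injective.

\medskip
\noindent{\bf Step 3:} \emph{$X$ is proper, and $|X|>R$ on $\{r>1\}$.}

The line $y=3$ is contained in $\Omega$. By Step 1 and \eqref{mono},
\begin{equation}\label{proper}
|X(x,y)|\geq|x|-1,\qquad |X(x,y)|\geq\tfrac12|y-3|-|X(x,3)|.
\end{equation}
So $X$ is proper, and therefore complete. By Lemma \ref{lem:near}, $|X(x,3)|$ is bounded independently of $\ep$ for $|x|\leq R+2$. Hence \eqref{proper} gives $|X|>R$ for $r\geq r_0$, with $r_0$ independent of $\ep$. The same lemma covers $1<r\leq r_0$.

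\medskip
\noindent{\bf Step 4:} \emph{The annuli are non-rotational and pairwise non-congruent.}

The function $G$ is a M\"obius transform of the Gauss map $b/a$, and by \eqref{G} it has an essential singularity at infinity. By Picard's theorem, $X$ has infinite total curvature. Being injective, it cannot parametrize a piece of a plane or of a catenoid, so it is not rotational.

Moreover, $q/z^2=h'G'/(2G)$ tends to $i\ep c/2$ at infinity. So $\ep c$ is a congruence invariant, and it is strictly increasing for small $\ep$. This proves Theorem \ref{th:emb}. \qed

\subsection{Discussion and open problems}
Our arguments are perturbative: the ball is small compared with the scale of the Enneper surface or of the helicoid. We do not know how far the families can be continued. Two questions seem natural.

\smallskip
\noindent{\bf Problem 1.} \emph{Does the free boundary family of Theorem \ref{th:emb} continue, through embedded annuli, to helicoidal ends of every pitch?}

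\smallskip
\noindent{\bf Problem 2.} \emph{Does every annulus as in Theorem \ref{th:infl}, with $k=2$, belong to the continuation of the family of Theorem \ref{main}?}

\section{Inflection points: proof of Theorem \ref{th:infl}}\label{sec:infl}

We use the following theorem of Segre \cite{Se}; see also \cite{Gh}. \emph{A smooth simple closed curve of $\S^2$ whose convex hull contains the origin has at least four points of zero geodesic curvature.}

Let $\Sigma$ be as in Theorem \ref{th:infl}. Since it is complete and has finite total curvature, it has a conformal parametrization $X:E\to\R^3$ whose Weierstrass data are meromorphic at infinity \cite{Os}. The free boundary condition says that $\eta=X$ along the boundary. So zero flux means that $\int_{\partial\Sigma}X\,ds=0$, and the origin lies in the convex hull of $\partial\Sigma$, as noted in \cite{Y}. By Segre's theorem there are at least four inflection points.

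For the upper bound we use the Hopf differential, as in \cite{Nit}. Write $II=2\re(q\,dz^2/z^2)$, with $q$ holomorphic. Up to a constant factor, $q\,dz^2/z^2$ is the product of the height differential and the logarithmic differential of the Gauss map. It therefore has a pole of order $k+2$ at the end, which means that $q$ has a pole of order $k$ at infinity.

By Joachimsthal's theorem the boundary is a curvature line, so $q$ is real on the unit circle. By Schwarz reflection, $q$ extends to a rational function whose only poles are $0$ and $\infty$, both of order $k$. Hence $q$ has exactly $2k$ zeros, counted with multiplicity.

As in Lemma \ref{lem:bdry}, the inflection points of $\partial\Sigma$ are the zeros of $q$ on the unit circle, so there are at most $2k$ of them. If $k=2$, the four inflection points account for all the zeros of $q$. Thus $q\neq0$ on $\{r>1\}$, and $\Sigma$ has no interior umbilics. \qed

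\end{document}
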